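\documentclass[12pt]{article}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Degeneracy of $A(\infty)$-algebra structures and the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In \cite{Kad} Kadeishvili proved the following criterion for a graded
algebra $(A,\mu)$ over a field. If $Hoch^{n,2-n}(A,A)=0$ for all $n\geq 3$,
then every $A(\infty)$-structure on $A$ with $m_1=0$, $m_2=\mu$ admits a
morphism to the trivial structure whose first component is the identity.
The same holds for commutative $A(\infty)$-structures, with Harrison
cohomology in place of Hochschild cohomology.

The usual proof (\cite{Kad}, \cite[Section 5]{Kad2}, \cite[Section 3]{Sal})
removes $m_3,m_4,\dots$ one after another. Written in full, it has to
transport a structure along a map $\{id,0,\dots,0,p,0,\dots\}$, compute the new
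operations, and compose infinitely many isomorphisms. In the commutative
case it must also check that transport and composition respect shuffles.
A second known method builds a single morphism component by component.
Seidel and Thomas \cite[Theorem 4.7]{ST}, in the spirit of Halperin and
Stasheff \cite{HS}, build one from $A$ to a differential algebra with
cohomology $A$. This involves choices of cocycles and primitives in that algebra,
and a further passage from differential algebras to $A(\infty)$-structures.
Closest to this note is the obstruction lemma of Lef\`evre-Hasegawa
\cite[Lemme B.4.2]{LH} for morphisms between two arbitrary minimal
$A(\infty)$-algebras, which gives the associative criterion by iteration.

We follow the second method, and use from the outset that the
\emph{target} can be taken to be the trivial structure. The morphism equation
is then the quadratic equation $\partial\tau+\tau\smile\tau=0$ in one fixed
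associative differential algebra. The case of the obstruction lemma that
we need becomes a single line, the Bianchi identity. No structure is
transported, no morphism is composed, inverted or extended to a coalgebra
map, and no identity for the Gerstenhaber bracket or the brace operations
is required. The same induction gives both criteria, in every
characteristic. The tools are classical: twisting cochains are due to Brown
\cite{Br}, and the curvature and Bianchi identity of cochains on a bar
construction appear in Quillen \cite{Qu}. What is offered here is the
reduction of both criteria to these tools. The induction is in Section 4;
the other sections contain the definitions, one check on shuffles, and the
translation to the statements of \cite{Kad}.

Throughout, $\Lambda$ is any commutative ring and $(A,\mu)$ is an associative
$\Lambda$-algebra graded by the integers, with no unit or finiteness
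condition assumed. We write $|x|$ for the degree of $x$ and use the Koszul
sign rule.

\section{Products}

Let $V$ be $A$ with the grading $V^q=A^{q+1}$, and let
$T=\bigoplus_{n\geq 0}V^{\otimes n}$. We call homogeneous elements of $V$
letters and their tensor products words, and we write concatenation of words as
juxtaposition. The coproduct is $\nabla x=\sum_{x=x_1x_2}x_1\otimes x_2$.
In all such sums empty pieces are allowed.

A \emph{cochain} is a homogeneous linear map $f:T\to A$ vanishing on the empty
word. It is a possibly infinite sum $f_1+f_2+\cdots$, where $f_n$ has
\emph{length} $n$, that is, vanishes on words of all other lengths. The
identity map $\iota:V\to A$ is a cochain of length 1 and degree 1. The product
$$
f\smile g=\mu\circ(f\otimes g)\circ\nabla
$$
is associative, because $\mu$ is associative and $\nabla$ is coassociative.
It adds degrees and adds lengths.

Let $b=b_2+b_3+\cdots:T\to V$ be a map of degree 1, with
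$b_n:V^{\otimes n}\to V$. Put
\begin{equation}\label{d}
dx=\sum_{x=x_1x_2x_3}(-1)^{|x_1|}x_1\,b(x_2)\,x_3,
\qquad
\partial f=-(-1)^{|f|}f\circ d .
\end{equation}
The new letter $b(x_2)$ lies either to the left or to the right of any cut,
so $\nabla d=(d\otimes id+id\otimes d)\nabla$. Hence
\begin{equation}\label{leibniz}
\partial(f\smile g)=\partial f\smile g+(-1)^{|f|}f\smile\partial g .
\end{equation}
Let $\partial_2$ be the operator obtained in the same way from $b_2$ alone.
If $f$ has length $n$, then $\partial_2f$ has length $n+1$, and all other
terms of $\partial f$ are longer.

The shuffle product $x*y$ is the sum, with Koszul signs, of all interleavings
of the words $x$ and $y$. Cutting an interleaving into $r$ pieces amounts to
cutting $x$ and $y$ into $r$ pieces and interleaving corresponding pieces.
Thus the iterated coproduct $\nabla^r:T\to T^{\otimes r}$ satisfies
\begin{equation}\label{cut}
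\nabla^r(x*y)=\sum_{x=x_1\cdots x_r,\ y=y_1\cdots y_r}
\pm\,(x_1*y_1)\otimes\cdots\otimes(x_r*y_r),
\end{equation}
where the exponent of the sign is $\sum_{i<j}|y_i||x_j|$.

\section{Hochschild cohomology}

From now on $b_2$ is the multiplication of $A$, carried over to $V$ by the rule
$$
\iota\circ b_2=-\iota\smile\iota .
$$
Let $C^{n,k}$ be the module of cochains of length $n$ and degree $n+k$.
The Hochschild coboundary $\delta:C^{n,k}\to C^{n+1,k}$ is
\begin{equation}\label{delta}
\delta f=\iota\smile f+\partial_2f-(-1)^{|f|}f\smile\iota ,
\end{equation}
and for $n\geq 2$ its cohomology at $C^{n,k}$ is $Hoch^{n,k}(A,A)$.
This is a standard way of writing the definition (see for example \cite{Ne}).
Indeed, if $f=g\circ\iota^{\otimes n}$ with $g:A^{\otimes n}\to A$ of degree $k$,
the three terms of (\ref{delta}) correspond to $(-1)^k$ times the three terms of
$$
\mu(id\otimes g)
+\sum_{i=1}^n(-1)^ig(id^{\otimes i-1}\otimes\mu\otimes id^{\otimes n-i})
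+(-1)^{n+1}\mu(g\otimes id).
$$
So the condition $Hoch^{n,2-n}(A,A)=0$ says that every cocycle of length $n$
and degree 2 is the coboundary of a cochain of length $n-1$ and degree 1.

\section{Harrison cohomology}

This section is needed only for the commutative criterion. Let $A$ be graded
commutative, and let $Sh\subset T$ be spanned by the products $x*y$ of
nonempty words. A \emph{Harrison cochain} is a cochain vanishing on $Sh$.
A cochain has this property if and only if all its components do, and
$\iota$ has it. By definition $Harr^{n,k}(A,A)$ is the module of Harrison
cocycles in $C^{n,k}$ modulo coboundaries of Harrison cochains \cite{Ba}.
The next fact is well known (compare \cite[Section 4.2]{Kad2}); we check it directly.

\begin{proposition}\label{sh}
If $b$ vanishes on $Sh$ and $\tau$ is a Harrison cochain of degree 1, then
$\tau\smile\tau$ and $\partial\tau$ are Harrison cochains.
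\end{proposition}

\noindent{\bf Proof.} Let $x,y$ be nonempty words. In (\ref{cut}) with $r=2$,
the map $\tau\otimes\tau$ kills every term except $x\otimes y$ and
$(-1)^{|x||y|}y\otimes x$. So
$$
(\tau\smile\tau)(x*y)=(-1)^{|x|}\tau(x)\tau(y)+(-1)^{|x||y|+|y|}\tau(y)\tau(x).
$$
This is zero, since $\tau(y)\tau(x)=(-1)^{(|x|+1)(|y|+1)}\tau(x)\tau(y)$.

Next, (\ref{d}) and (\ref{cut}) with $r=3$ give
$$
d(x*y)=\sum\pm\,(x_1*y_1)\,b(x_2*y_2)\,(x_3*y_3),
$$
and only terms with exactly one of $x_2,y_2$ empty survive. Those with $y_2$
empty list all interleavings of the words $x_1b(x_2)x_3$ with $y$. Their sign
is $(-1)^{|x_1|}$ times $(-1)^{|y_1|(1+|x_2|+|x_3|)}$, the sign for moving
$y_1$ past $b(x_2)x_3$, so they add up to $dx*y$. Symmetrically, those with
$x_2$ empty add up to $(-1)^{|x|}x*dy$. Therefore $d(Sh)\subset Sh$, and
$\partial\tau=\tau\circ d$ vanishes on $Sh$.

\section{Twisting cochains on the bar construction}

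An $A(\infty)$-structure $\{m_i\}$ on $A$ with $m_1=0$, $m_2=\mu$ is a map
$b=b_2+b_3+\cdots$ as above which satisfies Stasheff's identities
$b\circ d=0$ \cite{St}. The operations are recovered from
$\iota\circ b_n=-m_n\circ\iota^{\otimes n}$. The structure is
\emph{commutative} if $b$ vanishes on $Sh$, and \emph{trivial} if $b=b_2$.

Fix such a structure. In $ddx$ the terms in which $b$ is applied to two
disjoint subwords of $x$ cancel in pairs, because $b$ is odd. The remaining
terms add up to $\sum x_1\,b(dx_2)\,x_3=0$. So $\partial\partial=0$, and by
(\ref{leibniz}) the cochains form an associative differential algebra.

The \emph{curvature} of a cochain $\tau$ of degree 1 is the cochain of degree 2
$$
R=R(\tau)=\partial\tau+\tau\smile\tau ,
$$
and $\tau$ is a \emph{twisting cochain} if $R=0$. Every $\tau$ satisfies the
Bianchi identity
\begin{equation}\label{bianchi}
\partial R=\partial\tau\smile\tau-\tau\smile\partial\tau
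=R\smile\tau-\tau\smile R .
\end{equation}

\begin{theorem}\label{hoch}
If $Hoch^{n,2-n}(A,A)=0$ for all $n\geq 3$, then there is a twisting cochain
$\tau$ with $\tau_1=\iota$.
\end{theorem}

\noindent{\bf Proof.} Let $n\geq 3$, and suppose that
$\tau=\tau_1+\cdots+\tau_{n-2}$, with $\tau_1=\iota$, has curvature
$R=R_n+R_{n+1}+\cdots$. For $n=3$ this holds because
$R(\iota)=\iota\circ(b_3+b_4+\cdots)$.

On words of length $n+1$ the identity (\ref{bianchi}) reads
$$
\partial_2R_n=R_n\smile\iota-\iota\smile R_n ,
$$
that is, $\delta R_n=0$. Hence $R_n=-\delta p$ for some cochain $p$ of length
$n-1$ and degree 1. As $p\smile p$ has length $2n-2>n$, we get
\begin{eqnarray*}
R(\tau+p)&=&R+\partial p+\tau\smile p+p\smile\tau+p\smile p\\
&=&R_n+\delta p+(\mbox{terms of length}>n).
\end{eqnarray*}
So the curvature of $\tau+p$ begins in length $n+1$. Put $\tau_{n-1}=p$ and
continue.

The curvature in length $n$ depends only on $\tau_1,\dots,\tau_{n-1}$, and these
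are never changed again. Therefore $\sum_{i\geq 1}\tau_i$ has zero curvature.

\begin{theorem}\label{harr}
If the structure is commutative and $Harr^{n,2-n}(A,A)=0$ for all $n\geq 3$,
then there is a twisting cochain $\tau$ with $\tau_1=\iota$ which vanishes on $Sh$.
\end{theorem}

\noindent{\bf Proof.} Run the same induction, which starts from the Harrison
cochain $\iota$. If $\tau$ is a Harrison cochain, so is the cocycle $R_n$, by
Proposition \ref{sh}. Hence $p$ can be chosen to be a Harrison cochain, and
then $\tau+p$ is one too.

\section{Degeneracy of $A(\infty)$-algebra structures}

It remains to read these theorems in the language of \cite{Kad}. A morphism
from a structure $b$ to a structure $b'$ is a map $f=f_1+f_2+\cdots:T\to V$ of
degree 0 such that
\begin{equation}\label{mor}
f\circ d=\sum_{t\geq 2}b'_t\circ f^{\otimes t}\circ\nabla^t .
\end{equation}
A morphism of commutative structures must also vanish on $Sh$. As in
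\cite{Kad}, $b$ is called \emph{equivalent} to $b'$ if there is such a morphism
with $f_1=id$.

If $b'$ is trivial, only the term $t=2$ remains in (\ref{mor}). Applying the
bijection $\iota$ and writing $\tau=\iota\circ f$ turns (\ref{mor}) into
$\partial\tau=-\tau\smile\tau$, and turns $f_1=id$ into $\tau_1=\iota$. Thus
Theorems \ref{hoch} and \ref{harr} are exactly the two criteria
\cite[Corollaries 4 and 6]{Kad}:

\begin{corollary}
Suppose $Hoch^{n,2-n}(A,A)=0$ for all $n\geq 3$. Then every
$A(\infty)$-structure on $A$ with $m_1=0$, $m_2=\mu$ is equivalent to the
trivial structure.
\end{corollary}

\begin{corollary}
Suppose $A$ is graded commutative and $Harr^{n,2-n}(A,A)=0$ for all $n\geq 3$.
Then every commutative $A(\infty)$-structure on $A$ with $m_1=0$, $m_2=\mu$ is
equivalent, as a commutative structure, to the trivial structure.
\end{corollary}

The criteria are also stated in \cite[Theorems 1 and 2]{Kad} in terms of a
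pointed set $D(A,A)$. Its elements are classes of cochains $a=a_3+a_4+\cdots$
of degree 2 with $\delta a=a\smile_1a$, where $g\smile_1a$ is the signed sum
of all insertions of $a$ into $g$. The class of $a$ is zero if
\begin{equation}\label{eqv}
a=\delta p+p\smile p-p\smile_1a
\end{equation}
for some $p=p_2+p_3+\cdots$ of degree 1. (The term $p\smile p$, which the
morphism equation requires, is missing from formula (3) of \cite{Kad} as
printed; it is present in \cite[Section 5]{Kad2}.) The set $\bar D(A,A)$ is
defined in the same way with Harrison cochains.

\begin{corollary}
If $Hoch^{n,2-n}(A,A)=0$ for all $n\geq 3$, then $D(A,A)$ has one element.
If $A$ is graded commutative and $Harr^{n,2-n}(A,A)=0$ for all $n\geq 3$, then
$\bar D(A,A)$ has one element.
\end{corollary}

\noindent{\bf Proof.} Given $a$, define $b$ by
$\iota\circ b=-\iota\smile\iota-a$. In our sign convention
$g\smile_1a=\partial_2g-\partial g$. From $\partial\iota=\iota\circ b$ and
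(\ref{leibniz}) we get
$$
\iota\circ b\circ d=\partial(\iota\smile\iota+a)
=\iota\smile a-a\smile\iota+\partial a=\delta a-a\smile_1a=0 .
$$
So $b$ is an $A(\infty)$-structure, and in the Harrison case it is commutative.
Theorem \ref{hoch}, respectively Theorem \ref{harr}, gives $p$ with
$R(\iota+p)=0$. Since $R(\iota+p)=-a+\delta p-p\smile_1a+p\smile p$, this is
(\ref{eqv}).

\end{document}
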